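# STRATEGY CONDENSATION AT AND ABOVE THE PROJECTUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steel and Trang proved a fine condensation theorem for mouse pairs, in which the iteration strategy condenses together with the premouse. Their theorem requires the critical point of the embedding to lie below the projectum at which the premice are iterated. Assuming $\mathsf{AD}^+$, we remove this requirement except in one configuration: a certain definable cofinality is measurable, and no cutpoint separates it from the projectum. That configuration remains open. We also show that below the successor of the critical point, strategies condense under nearly elementary embeddings with no soundness hypothesis, and in particular under anticore maps.

## 1. INTRODUCTION

Much of the combinatorics of a canonical inner model rests on condensation, the fact that suitable hulls of its levels are again levels. For pure extender models the standard fine form is [7, Theorem 9.3.2], and Schlutzenberg [1] obtains a version from normal iterability alone. For the analysis of HOD under determinacy the basic objects are Steel's mouse pairs [4], and one wants the iteration strategy to condense as well. Steel and Trang [5] proved such a theorem. It is used in the work on full normalization [3] and on Dodd solidity [6], and it is the strongest result of its kind that we know.

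Let $\pi\colon(H,\Psi)\to(M,\Sigma)$ be a nearly elementary map between mouse pairs of degree $k$, with critical point $\alpha$. The *target* of $\pi$ is the pair
$$
(N,\Phi)=\begin{cases}(M,\Sigma)&\text{if }E^M_\alpha=\emptyset,\\ \mathrm{Ult}_0((M,\Sigma),E^M_\alpha)&\text{otherwise.}\end{cases}
$$
The theorem of [5] places the type 1 core of $(H,\Psi)$ among the levels of the target. Two of its hypotheses concern us.

The first is that $\alpha<\rho_k(H)$. Without it, [5, Theorem 4.13] draws a conclusion about $H$, but none about $\Psi$. The second is that $H\in M$. When $H$ is instead the $\alpha$-core of $M$, [5, Remark 4.4] records strategy agreement for the core itself and leaves the other cases open.

We write $P_{(j)}$ for the premouse $P$ with its degree lowered to $j$, and $P^j$ for its $j$-th reduct. If $P$ has degree $j+1$, then $\theta(P)$ is the least $\gamma<\rho_{j+1}(P)$ that can be mapped cofinally into $P^j$ by a total boldface $\Sigma_1$ function. If there is no such $\gamma$, then $\theta(P)=\infty$.

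**Theorem 1.1** ($\mathsf{AD}^+$). *Let $(M,\Sigma)$ be a mouse pair with scope $\mathrm{HC}$. Let $\pi\colon(H,\Psi)\to(M,\Sigma)$ be nearly elementary, with critical point $\alpha$ and target $(N,\Phi)$, and let $k=\deg(H)=\deg(M)$. Suppose $\rho_{k+1}(H)\le\alpha$, and let $n$ be least such that $\rho_{n+1}(H)\le\alpha$. Assume that*

1. *$H_{(n)}$ is $\alpha$-sound,*
2. *$H$ and $M$ are of the same kind, and $H_{(n)}$ and $M_{(n)}$ are solid, and*
3. *$H\in M$.*

*If $n<k$, set $\theta=\theta(H_{(n+1)})$, and assume also that at least one of the following holds:*

- *(a) $\theta=\infty$, or $\theta$ is not measurable in $H$;*
- *(b) some successor cardinal $\gamma$ of $H$ with $\theta<\gamma<\rho_{n+1}(H)$ is a cutpoint of $H$.*

*Then the type 1 core of $(H,\Psi)$ is a proper initial segment of $(N,\Phi)$. If $n<k$, then $H$ has type 1, so $(H,\Psi)\lhd(N,\Phi)$.*

The case $n=k$ is the theorem of Steel and Trang. The case $n<k$ is exactly the range $\rho_k(H)\le\alpha$ that they exclude. In that range the solidity in (2) is automatic, and (a) holds whenever $\pi$ is not cofinal as a map from $H^n$ to $M^n$. However large $k$ is, only the single ordinal $\theta$ can cause trouble.

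Our second theorem has no hypothesis on soundness, solidity or projecta, and does not assume $H\in M$.

**Theorem 1.2** ($\mathsf{AD}^+$). *Let $(M,\Sigma)$ be a mouse pair with scope $\mathrm{HC}$. Let $\pi\colon(H,\Psi)\to(M,\Sigma)$ be nearly elementary, with critical point $\alpha$ and target $(N,\Phi)$. If $\alpha$ is the largest cardinal of $H$, assume $\hat o(H)$ is a limit ordinal, and set $(\alpha^+)^H=o(H)$. Then*
$$
(Q,\Psi_Q)\lhd(N,\Phi)\quad\text{for every }Q\lhd H\text{ with }o(Q)<(\alpha^+)^H.
$$

This applies in particular to $\alpha$-cores. So it answers the question in [5, Remark 4.4] for the levels strictly below $(\alpha^+)^H$.

One would like to have Theorem 1.1 without (a) and (b). We have not proved this, and §4.4 describes what is missing.

Both proofs use the theorem of [5] as a black box, and involve no new phalanx comparison. It is a familiar point that a definable cofinality governs the continuity of fine ultrapowers; see the treatment of $\eta_k$ in [4, Chapter 4], and [1]. We use it to recover a strategy from its restriction to the next lower degree. The idea of applying condensation to the restrictions of $\pi$ to levels, which gives Theorem 1.2, appears in Claim 3 of the proof of [5, Theorem 4.6].

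## 2. MOUSE PAIRS

We assume $\mathsf{AD}^+$ throughout. Premice are pure extender or least branch pfs premice, all pairs have scope $\mathrm{HC}$, and unexplained terms are as in [4] and [5, §2].

### 2.1. Reducts and elementarity

Let $P$ have degree $k$. For $j\le k$, the reduct $P^j=(P\|\rho_j(P),A^j_P)$ is the one written $\hat P^j$ in [5]. We write $P^-$ for $P_{(k-1)}$.

For $j<k$ there is a distinguished parameter $w$ such that $A^{j+1}_P$ codes the $\Sigma_1$ theory over $P^j$ of $P\|\rho_{j+1}(P)\cup\{w\}$. The Skolem function $h_P(x)=h^1_{P^j}(x,w)$ maps a subset of $P^{j+1}$ onto $P^j$. The relevant $j$ will be clear from context.

A *nearly elementary* map $\pi\colon P\to Q$ is the completion of a $\Sigma_0$-elementary, cardinal preserving map from $P^k$ to $Q^k$. It is therefore determined by its restriction to $P^k$. It is *elementary* if that restriction is $\Sigma_1$-elementary. For $j<k$, a nearly elementary $\pi$ is elementary from $P_{(j)}$ to $Q_{(j)}$, and $\pi(h_P(x))=h_Q(\pi(x))$.

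The ultrapower $\mathrm{Ult}_j(P,E)$ is decoded from the ultrapower of $P^j$ formed with functions in $P^j$. The ultrapower $\mathrm{Ult}_{j+1}(P,E)$ is decoded from the ultrapower of $P^j$ formed with all boldface $\Sigma_1^{P^j}$ functions.

An ordinal is *measurable in $P$* if it is the critical point of a total extender on the $P$-sequence. An ordinal $\gamma$ is a *cutpoint* of $P$ if no $E$ on the $P$-sequence has $\mathrm{crt}(E)<\gamma\le\mathrm{lh}(E)$. In both definitions the top extender counts.

### 2.2. Strategies

We write $\Sigma_Q$ for the part of $\Sigma$ that acts on an initial segment $Q$, and $\Sigma_{(j)}$ for $\Sigma_{P_{(j)}}$. The tail of $\Sigma$ after a tree $\mathcal T$ is $\Sigma_{\mathcal T}$. Tails, initial segments and nearly elementary pullbacks to premice of a mouse pair are again mouse pairs. We use the following facts from [4]; see also [5, §2 and §3.3].

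**(F1)** *Pullbacks.* If $\pi\colon H\to M$ is nearly elementary and $Q\unlhd H$, then
$$(\Sigma^\pi)_Q=(\Sigma_{\pi(Q)})^{\pi\restriction Q},$$
where $\pi(H_{(j)})=M_{(j)}$. If $\mathcal T$ is by $\Sigma^\pi$ and has last copy map $\pi_1$, then $(\Sigma^\pi)_{\mathcal T}=(\Sigma_{\pi\mathcal T})^{\pi_1}$.

**(F2)** *Internal lift consistency.* Let $Q\unlhd P$. A tree $\mathcal T$ on $Q$ lifts to a tree $\mathcal T^P$ on $P$. The lift maps are nearly elementary maps from the models of $\mathcal T$ to initial segments of the models of $\mathcal T^P$, and they commute with the branch embeddings. The tree $\mathcal T$ is by $\Sigma_Q$ iff $\mathcal T^P$ is by $\Sigma$. In that case, if $\sigma$ is the last lift map and $Q^*$ is its codomain, then
$$(\Sigma_Q)_{\mathcal T}=((\Sigma_{\mathcal T^P})_{Q^*})^\sigma.$$

**(F3)** *Normalization.* If a stack $s$ is by $\Sigma$, then so is its quasi-normalization $V(s)$. Moreover $\Sigma_s=(\Sigma_{V(s)})^\tau$, where $\tau$ is the normalization map between the last models.

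**(F4)** The strategy of a mouse pair is determined by its action on countable $\lambda$-separated trees [4, Lemma 9.3.2].

**(F5)** If an extender is applied in a plus tree to a model $P$ without dropping, then its critical point is measurable in $P$.

### 2.3. The target

Let $\pi\colon H\to M$ be nearly elementary, with critical point $\alpha$. Then $\alpha$ is a regular cardinal of $H$, and $H\|\alpha=M\|\alpha$. The cardinals of $M\|\alpha$ are cardinals of $H$ that $\pi$ fixes, so they are cardinals of $M$.

Suppose $E=E^M_\alpha\ne\emptyset$, and let $\kappa=\mathrm{crt}(E)$. Then $\lambda(E)$ is a limit cardinal of $M$, so $(\kappa^{++})^M<\lambda(E)$ and $E$ is total on $M$. Thus the target is well defined. Also, $H|\alpha$ is passive and $M|\alpha$ is not, so neither $H$ nor its type 1 core is an initial segment of $M$. The theorem of Steel and Trang can therefore be stated as follows.

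**Theorem 2.1** ([5, Theorem 4.6]). *Let $\pi\colon(H,\Psi)\to(M,\Sigma)$ be nearly elementary, with critical point $\alpha$ and target $(N,\Phi)$, and let $k=\deg(H)=\deg(M)$. Suppose that $\rho_{k+1}(H)\le\alpha<\rho_k(H)$, that $H$ is $\alpha$-sound, that $H$ and $M$ are solid premice of the same kind, and that $H\in M$. Then the type 1 core of $(H,\Psi)$ is a proper initial segment of $(N,\Phi)$.*

We shall need to know that the relevant part of the target does not depend on which initial segment of $M$ we apply $E$ to.

**Lemma 2.2.** *Let $E=E^M_\alpha\ne\emptyset$ and $\kappa$ be as above. Let $S\unlhd M$, with $\alpha<o(S)$ and $(\kappa^{++})^M<\rho_{\deg(S)}(S)$. Then $\mathrm{Ult}(S,E)$ and $N$ have the same levels of height less than their common value of $\alpha^+$. The strategies $(\Sigma_S)_{\langle E\rangle}$ and $\Phi$ agree on each such level.*

*Proof.* Let $C=M\|(\kappa^{++})^M$. Every function from $[\kappa]^m$ into $C$ that is used in either ultrapower belongs to $C$. So both ultrapowers send $C$ to $\mathrm{Ult}_0(C,E)$. Since $i_E(\kappa^+)=\alpha$, this structure has height $\alpha^+$ in both.

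One of $S$ and $M_{(0)}$ is an initial segment of the other. The lift map between the two ultrapowers is the identity on $\mathrm{Ult}_0(C,E)$. Now apply (F2) and (F1). $\square$

## 3. RAISING THE DEGREE OF A STRATEGY

In this section $P$ is a premouse of degree $j+1$. It is convenient to define $\theta(P)$ by way of collection.

**Definition 3.1.** *Collection fails at $\gamma$* if there are a $\Sigma_0$ formula $\varphi$ and $q\in P^j$ such that
$$
P^j\models\forall x<\gamma\,\exists y\,\varphi(x,y,q)\ \wedge\ \neg\exists u\,\forall x<\gamma\,\exists y\in u\,\varphi(x,y,q).
$$
We let $\theta(P)$ be the least $\gamma<\rho_{j+1}(P)$ at which collection fails, and $\theta(P)=\infty$ if there is none. We regard $\infty$ as not measurable.

Let $\langle S_\beta\rangle$ be the $S$-hierarchy of $P\|\rho_j(P)$. Given $\varphi$ and $q$ as above, let $c(x)$ be the least $\beta$ such that $S_\beta$ contains a witness $y$ for $x$. Then $c$ is a total, cofinal $\Sigma_1$ function on $\gamma$. Conversely, any such function witnesses that collection fails. So this definition agrees with the one in the introduction.

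**Lemma 3.2.** *Let $i\colon P\to Q$ be elementary. Then $\theta(Q)=i(\theta(P))$, where $i(\infty)=\infty$. Moreover, $\theta(Q)$ is measurable in $Q$ iff $\theta(P)$ is measurable in $P$.*

*Proof.* Every parameter in $P^j$ has the form $h_P(z)$. So collection fails at $\gamma<\rho_{j+1}(P)$ iff there are $\varphi$ and $z\in P^{j+1}$ such that

- the statement "$h_P(z)$ exists" belongs to $A^{j+1}_P$,
- for every $x<\gamma$, the statement "$\exists y\,\varphi(x,y,h_P(z))$" belongs to $A^{j+1}_P$, and
- the statement "$\exists u\,\forall x<\gamma\,\exists y\in u\,\varphi(x,y,h_P(z))$" does not belong to $A^{j+1}_P$.

This is a $\Sigma_1$ property of $\gamma$ over $P^{j+1}$, and the same formula works for $Q$. Hence "$\theta=\infty$" is $\Pi_1$ over the reduct, and "$\theta=\gamma$" is a conjunction of a $\Sigma_1$ and a $\Pi_1$ formula. Both are preserved by $i$.

Measurability is a $\Sigma_2$ property over the bare premouse. An elementary map between premice of positive degree is $\Sigma_2$-elementary, so $i$ preserves it in both directions. $\square$

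**Lemma 3.3.** *Let $E$ be an extender over $P$ with critical point $\kappa<\rho_{j+1}(P)$, and suppose $\kappa\ne\theta(P)$. Then the natural map from $\mathrm{Ult}_j(P^-,E)$ to $\mathrm{Ult}_{j+1}(P,E)^-$ is onto, and hence is the identity.*

*Proof.* Let $[a,g]$ be an element of the $\Sigma_1$ ultrapower of $P^j$, with $g$ total on $[\kappa]^{|a|}$. Say $g(t)=y$ iff $P^j\models\exists z\,\psi(t,y,z)$, where $\psi$ is $\Sigma_0$ in parameters. It is enough to find $X\in E_a$ with $g\restriction X\in P^j$.

Suppose first that $\kappa<\theta(P)$. Then collection holds at $\kappa$, so some $u\in P^j$ contains, for each $t$, a pair of witnesses $y,z$. It follows by amenability that $g\in P^j$.

Suppose next that $\theta=\theta(P)<\kappa$. Let $c$ be a total, cofinal $\Sigma_1$ function on $\theta$, and put
$$
D=\{(x,t)\in\theta\times[\kappa]^{|a|}\mid\exists y,z\in S_{c(x)}\ \psi(t,y,z)\}.
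$$
The set $D$ is $\Sigma_1$ over $P^j$, and is coded by a subset of $\kappa<\rho_{j+1}(P)$. So $D\in P^j$. Since $c$ is cofinal, the sections $D_x$ cover $[\kappa]^{|a|}$. Since $\theta<\kappa$, some $D_x$ is in $E_a$. All the witnesses needed to compute $g\restriction D_x$ lie in $S_{c(x)}$, so $g\restriction D_x\in P^j$. $\square$

Let $\mathcal T$ be a $\lambda$-separated tree on $P$. We say that $\mathcal T$ *avoids $\theta$* if
$$\mathrm{crt}(E^{\mathcal T}_\xi)\ne\theta(\mathcal M^{\mathcal T}_\zeta)$$
whenever $\zeta$ is the predecessor of $\xi+1$ and $[0,\xi+1]_T$ does not drop in model or degree.

**Lemma 3.4.** *Let $(P,\Psi)$ and $(P,\Lambda)$ be mouse pairs with $\Psi_{P^-}=\Lambda_{P^-}$. Let $\mathcal T$ be a $\lambda$-separated tree on $P$ of limit length that is by both strategies and avoids $\theta$. Then $\Psi(\mathcal T)=\Lambda(\mathcal T)$.*

*Proof.* Let $\mathcal U=\mathcal T^\frown\Psi(\mathcal T)$. We show by induction that the extenders and tree order of $\mathcal U$ define a tree $\mathcal U^-$ on $P^-$ such that

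- $\mathcal M^{\mathcal U^-}_\xi=(\mathcal M^{\mathcal U}_\xi)^-$ if $[0,\xi]_U$ does not drop in model or degree,
- $\mathcal M^{\mathcal U^-}_\xi=\mathcal M^{\mathcal U}_\xi$ otherwise, and
- the two trees have the same branch embeddings, and $\mathcal U$ is the lift of $\mathcal U^-$ to $P$, with identity lift maps.

If $[0,\xi+1]_U$ does not drop, the successor step is Lemma 3.3. If its first drop is at $\xi+1$, then $\mathcal U$ applies $E_\xi$ to an initial segment of $(\mathcal M^{\mathcal U}_\zeta)^-$, where $\zeta$ is the predecessor of $\xi+1$. The tree $\mathcal U^-$ applies it to the same initial segment. After a drop, the two trees take the same ultrapowers. At limit stages they take the same direct limits.

By (F2), $\mathcal U^-$ is by $\Psi_{P^-}=\Lambda_{P^-}$. By (F2) again, $\mathcal U$ is by $\Lambda$. $\square$

**Corollary 3.5.** *Let $(P,\Psi)$ and $(P,\Lambda)$ be mouse pairs with $\Psi_{P^-}=\Lambda_{P^-}$. If $\theta(P)$ is not measurable in $P$, then $\Psi=\Lambda$.*

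*Proof.* Non-dropping branch embeddings are elementary. So by Lemma 3.2 and (F5), every $\lambda$-separated tree on $P$ avoids $\theta$. Apply Lemma 3.4 and (F4). $\square$

The next lemma is the reason that only one degree matters in Theorem 1.1.

**Lemma 3.6.** *Let $\pi\colon P\to Q$ be nearly elementary, and the identity on $\rho_{j+1}(P)$. If $\pi``P^j\subseteq u$ for some $u\in Q^j$, then $\theta(P)=\infty$.*

*Proof.* Let $\gamma<\rho_{j+1}(P)$, and suppose $P^j\models\forall x<\gamma\,\exists y\,\varphi(x,y,q)$. The map $\pi$ fixes $\gamma$ and each $x<\gamma$, and sends witnesses into $u$. So
$$
Q^j\models\exists u\,\forall x<\gamma\,\exists y\in u\,\varphi(x,y,\pi(q)).
$$
This statement is $\Sigma_1$, so it holds of $q$ in $P^j$. $\square$

## 4. CONDENSATION

### 4.1. Below the successor of the critical point

*Proof of Theorem 1.2.* The levels of $H$ that project to $\alpha$ are cofinal in $(\alpha^+)^H$. So we can choose $\beta$ such that $\rho_\omega(H|\beta)=\alpha$ and, setting $R=H|(\beta+1,0)$, we have $Q\lhd R\in H$. Then $\alpha$ is the largest cardinal of $R$, and $\rho_1(R)=\alpha$.

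Let $S=\pi(R)$. The map $\pi\restriction R\colon R\to S$ is fully elementary, with critical point $\alpha$. So $R$ and $S$ are of the same kind, and $\rho_1(S)=\pi(\alpha)$. Both are sound, and hence solid.

*Claim 1.* $R$ is $\alpha$-sound.

*Proof.* We must see that the sound premouse $R$ is strongly sound. If it is not, then by projectum solidity $R=\mathrm{Ult}(\bar{\mathfrak C}_1(R),D)$, where $D$ is a measure on $\alpha$. But then $i_D(\alpha)$ is a cardinal of $R$ above $\alpha$, a contradiction. $\square$

*Claim 2.* $R\in S$.

*Proof.* By Claim 1, $R$ is coded by the $\Sigma_1$ theory in $S$ of $\alpha\cup\{\pi(p_1(R))\}$. Since $\alpha<\rho_1(S)$, this theory belongs to $S\|\pi(\alpha)$. The ordinal $\pi(\alpha)$ is a regular cardinal of $S$, so $S\|\pi(\alpha)\models\mathsf{ZFC}^-$. Thus $S\|\pi(\alpha)$ contains the transitive structure $R$ that the theory codes. $\square$

By (F1), $\Psi_R=(\Sigma_S)^{\pi\restriction R}$. So Theorem 2.1 applies to $\pi\restriction R$.

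If $E^M_\alpha=\emptyset$, we get $(R,\Psi_R)\lhd(S,\Sigma_S)\lhd(M,\Sigma)$. Otherwise we get $(R,\Psi_R)\lhd\mathrm{Ult}_0((S,\Sigma_S),E^M_\alpha)$. Since $R$ projects to $\alpha$, it lies below the $\alpha^+$ of this ultrapower, and Lemma 2.2 gives $(R,\Psi_R)\lhd(N,\Phi)$. In either case $(Q,\Psi_Q)\lhd(N,\Phi)$. $\square$

### 4.2. Reduction to one degree

We begin the proof of Theorem 1.1. If $n=k$, it is Theorem 2.1, so assume $n<k$.

By the choice of $n$, we have $\rho_{n+1}(H)\le\alpha<\rho_n(H)$. The premouse $H_{(n)}$ has type 1. So Theorem 2.1, applied to $\pi\colon(H_{(n)},\Psi_{(n)})\to(M_{(n)},\Sigma_{(n)})$, gives
$$
(H_{(n)},\Psi_{(n)})\lhd(N,\Phi).
$$
Since $o(H)<o(M)\le o(N)$, it follows that $H\lhd N$. In particular $H$ has type 1. Let $\Lambda=\Phi_H$. We know that
$$
\Psi_{(n)}=\Lambda_{(n)},\tag{4.1}
$$
and we must show that $\Psi=\Lambda$.

Let $n<j\le k$. Then $\rho_j(H)\le\alpha$, so $\pi$ is the identity on $H^j$. If $\rho_j(H)=\rho_j(M)$, then $H^j=M^j$, and $\pi$ is the completion of the identity. This is impossible, since $\pi$ moves $\alpha$. Thus
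$$
H^j=M^j\|\rho_j(H)\quad\text{and}\quad\rho_j(H)<\rho_j(M)\qquad(n<j\le k).\tag{4.2}
$$

By (4.2) and Lemma 3.6, $\theta(H_{(j+1)})=\infty$ whenever $n<j<k$. So by Corollary 3.5, $\Psi_{(j)}=\Lambda_{(j)}$ implies $\Psi_{(j+1)}=\Lambda_{(j+1)}$ for these $j$. It is therefore enough to show that
$$
\Psi_{(n+1)}=\Lambda_{(n+1)}.\tag{4.3}
$$

Under hypothesis (a), this follows from (4.1) and Corollary 3.5. Lemma 3.6, with $j=n$, also shows that (a) holds if $\pi``H^n$ is bounded in $M^n$. It remains to prove (4.3) under hypothesis (b).

### 4.3. A measurable cofinality below a cutpoint

Lowering degrees, we may assume that $H$ and $M$ have degree $n+1$. Let $\rho=\rho_{n+1}(H)$, and let $\gamma$ be as in (b).

We shall split a tree on $H$ at $\gamma$. The lower part may use extenders with critical point $\theta$, but it can be carried out on $M$. This produces a new condensation map, and we apply Theorem 2.1 to that map in order to handle the upper part.

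The map $\pi$ is $\Sigma_1$-elementary and fixes $\gamma$. So $\gamma$ is a successor cardinal and a cutpoint of $M$ as well. Since $H$ has cardinality at most $\rho$ in $M$, and $\rho<\rho_{n+1}(M)$ by (4.2), acceptability gives $H\in M^{n+1}$.

Let $B=H\|\gamma=M\|\gamma$, with degree 0. By (4.1) and (F1),
$$
\Lambda_B=\Psi_B=\Sigma_B.\tag{4.4}
$$

The ordinal $\gamma$ is regular and below $\rho_{n+1}$ in both $H$ and $M$. So in ultrapowers of $H$ or $M$ with critical point below $\gamma$, every function into $B$ that is used belongs to $B$. The same holds in iterates. Hence, if $\mathcal L$ is a $\lambda$-separated tree on $B$, its lifts $\mathcal L^H$ and $\mathcal L^M$ use exactly the extenders of $\mathcal L$, and $\pi\mathcal L^H=\mathcal L^M$. By (4.4) and (F2), $\mathcal L^H$ is by $\Psi$ iff it is by $\Lambda$, and this holds iff $\mathcal L^M$ is by $\Sigma$.

Fix such an $\mathcal L$ by $\Sigma_B$, with a last model and a non-dropping main branch. Let
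$$
e\colon H\to H_1\qquad\text{and}\qquad i\colon M\to M_1
$$
be the main branch embeddings of $\mathcal L^H$ and $\mathcal L^M$. Put $\gamma_1=e(\gamma)=i(\gamma)$, and
$$
\Psi_1=\Psi_{\mathcal L^H},\qquad\Lambda_1=\Lambda_{\mathcal L^H},\qquad\Sigma_1=\Sigma_{\mathcal L^M}.
$$
Let $H^*=i(H)$. Then $i\restriction H\colon H\to H^*$ is fully elementary, and by (4.2),
$$
(H^*)^{n+1}=i(H^{n+1})=M_1^{n+1}\|i(\rho).
$$
Every cardinal of $M\|\rho$ is a cardinal of $M$. This is a $\Pi_1$ fact about $M^{n+1}$, so $i$ preserves it. The inclusion of $(H^*)^{n+1}$ into $M_1^{n+1}$ is therefore cardinal preserving, and its completion is a nearly elementary map
$$
\pi^*\colon H^*\to M_1.
$$
We have $\pi^*\circ i\restriction H=i\circ\pi$, because both sides are nearly elementary and they agree on $H^{n+1}$. Let $\Psi^*=\Sigma_1^{\pi^*}$.

*Claim 1.* $\mathrm{crt}(\pi^*)=i(\alpha)$.

*Proof.* First, $\pi^*(i(\alpha))=i(\pi(\alpha))>i(\alpha)$. Next, $\pi$ is the identity on $\alpha$, so
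$$
\forall x\in H^{n+1}\ \forall\beta<\alpha\ \big(h_H(x)=\beta\rightarrow h_M(x)=\beta\big).
$$
The function $h_H$ belongs to $M^{n+1}$, and "$h_M(x)=\beta$" can be read off from $A^{n+1}_M$. So the displayed statement is $\Sigma_0$ over $M^{n+1}$, and $i$ preserves it. Every $\beta<i(\alpha)$ has the form $h_{H^*}(x)$, and then $\pi^*(\beta)=h_{M_1}(x)=\beta$. $\square$

Let $(N^*,\Phi^*)$ be the target of $\pi^*\colon(H^*,\Psi^*)\to(M_1,\Sigma_1)$.

*Claim 2.* $H^*\lhd N^*$. Moreover, letting $\Lambda^*=\Phi^*_{H^*}$, we have $\Psi^*_{(n)}=\Lambda^*_{(n)}$.

*Proof.* We check the hypotheses of Theorem 2.1 at degree $n$. Since $i\restriction H$ is fully elementary, $\rho_{n+1}(H^*)\le i(\alpha)<\rho_n(H^*)$, and $H^*_{(n)}$ is solid and $i(\alpha)$-sound. For the same reason $H^*$ is of the same kind as $H$. The premouse $M_1$ is a non-dropping iterate of $M$ at degree $n+1$, so it is of the same kind as $M$, and $(M_1)_{(n)}$ is solid. Finally, $H^*\in M_1$. The claim now follows just as (4.1) did. $\square$

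*Claim 3.* There is a nearly elementary $\sigma\colon H_1\to H^*$ such that $\sigma\circ e=i\restriction H$, $\sigma\restriction\gamma_1=\mathrm{id}$, and $\Lambda_1=(\Lambda^*)^\sigma$.

*Proof.* Suppose $E^M_\alpha=\emptyset$. Then $N=M$, and $N^*=M_1$ by Claim 1. The lift of $\mathcal L^H$ to $M$ is $\mathcal L^M$. We let $\sigma$ be the last lift map, and apply (F2).

Suppose now that $E=E^M_\alpha\ne\emptyset$, and let $\kappa=\mathrm{crt}(E)$. Since $\gamma$ is a cutpoint and a successor cardinal of $M$, we have $\gamma<\kappa$. Since $\lambda(E)$ is a cardinal of $M$ below $o(H)$, we have $(\kappa^{++})^M<\lambda(E)\le\rho$. Let
$$
K=\mathrm{Ult}_{n+1}(M,E)\qquad\text{and}\qquad K^*=\mathrm{Ult}_{n+1}(M_1,i(E)).
$$
By Lemma 2.2,
$$
(H,\Lambda)\lhd(K,\Sigma_{\langle E\rangle})\qquad\text{and}\qquad(H^*,\Lambda^*)\lhd(K^*,(\Sigma_1)_{\langle i(E)\rangle}).
$$

Let $i'\colon K\to K_1$ be the main branch embedding of $\mathcal L^K$, the lift of $\mathcal L^H$ to $K$. Let $\sigma'\colon H_1\to i'(H)$ be the last lift map.

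The tree $\mathcal L$ is based on $M\|\gamma$, which lies below $\kappa$. So the quasi-normalization of the stack $\langle\langle E\rangle,\mathcal L^K\rangle$ is $\mathcal L^M{}^\frown\langle i(E)\rangle$. The normalization map $\tau\colon K_1\to K^*$ is the identity on $\gamma_1$, and $\tau\circ i'$ is the copy map
$$
[a,g]_E\mapsto[i(a),i(g)]_{i(E)}.
$$

The ultrapower of $M\|(\kappa^{++})^M$ by $E$ is computed inside $M\|\pi(\alpha)$, and it has $H$ as an element. So by the elementarity of $i$, the copy map agrees with $i$ on $H\cup\{H\}$. Thus $\tau(i'(H))=H^*$.

Put $\sigma=\tau\circ\sigma'$. Then $\sigma\circ e=i\restriction H$ and $\sigma\restriction\gamma_1=\mathrm{id}$. By (F2), $\Lambda_1$ is the pullback under $\sigma'$ of the strategy that $\Sigma$ assigns to $i'(H)$ after the stack. By (F3) and (F1), that strategy is the pullback of $\Lambda^*$ under $\tau$. So $\Lambda_1=(\Lambda^*)^\sigma$. $\square$

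*Claim 4.* $(\Psi_1)_{(n)}=(\Lambda_1)_{(n)}$.

*Proof.* Let $\pi_1\colon H_1\to M_1$ be the copy map, so that $\Psi_1=\Sigma_1^{\pi_1}$ by (F1). Every element of $H_1^{n+1}$ has the form $e(g)(a)$, where $g\in H^{n+1}$ and $a\in[\gamma_1]^{<\omega}$. Both $\pi_1$ and $\pi^*\circ\sigma$ send this element to $i(g)(a)$. Hence $\pi_1=\pi^*\circ\sigma$, and so $\Psi_1=(\Psi^*)^\sigma$. The claim follows from Claims 2 and 3, together with (F1). $\square$

We can now prove (4.3). By (F4), it is enough to show that $\Psi(\mathcal T)=\Lambda(\mathcal T)$ whenever $\mathcal T$ is a countable $\lambda$-separated tree on $H$, of limit length, that is by both strategies.

Suppose first that $\mathrm{lh}(E^{\mathcal T}_\xi)<i^{\mathcal T}_{0,\xi}(\gamma)$ for every $\xi$ such that $[0,\xi]_T$ does not drop. Then $\mathcal T$ is the lift of a tree on $B$, and we are done by (4.4) and (F2).

Otherwise, let $\xi$ be the least counterexample. Then $\mathcal T\restriction(\xi+1)=\mathcal L^H$ for some $\mathcal L$ as above, and we use the notation attached to this $\mathcal L$. All extenders of $\mathcal L$ have length less than $\gamma_1$, and all later extenders of $\mathcal T$ have length greater than $\gamma_1$.

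We claim that for every $\eta\ge\xi$, the ordinal $\gamma_1$ is a cutpoint and a successor cardinal of $\mathcal M^{\mathcal T}_\eta$, and therefore $\mathrm{crt}(E^{\mathcal T}_\eta)>\gamma_1$. For $\eta=\xi$, this holds by the elementarity of $e$. By induction, each later model is obtained from an initial segment of $H_1$ by taking ultrapowers with critical points above $\gamma_1$, direct limits, and initial segments of height above $\gamma_1$. These operations preserve both properties.

So $\mathcal T=\mathcal L^H{}^\frown\mathcal Z$, where $\mathcal Z$ is a $\lambda$-separated tree on $H_1$ with all critical points above $\gamma_1$. The stack $\langle\mathcal L^H,\mathcal Z\rangle$ normalizes to $\mathcal T$, and likewise for its initial segments and its extensions by a branch. By (F3), $\mathcal Z$ is by both $\Psi_1$ and $\Lambda_1$, and it is enough to show that $\Psi_1(\mathcal Z)=\Lambda_1(\mathcal Z)$.

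By Lemma 3.2, $\theta(\mathcal M^{\mathcal Z}_\zeta)=e(\theta)<\gamma_1$ at every non-dropping node $\zeta$. So $\mathcal Z$ avoids $\theta$. By Claim 4 and Lemma 3.4, $\Psi_1(\mathcal Z)=\Lambda_1(\mathcal Z)$.

This proves (4.3), and with it Theorem 1.1. $\square$

### 4.4. The remaining case

Suppose that (1)–(3) of Theorem 1.1 hold and $n<k$, but that (a) and (b) both fail. Then $\pi$ is cofinal on $H^n$, the ordinal $\theta$ is measurable, and every successor cardinal of $H$ between $\theta$ and $\rho_{n+1}(H)$ is overlapped by an extender.

Our arguments still give some information. We have $H\lhd N$. The strategies $\Psi_{(n+1)}$ and $\Lambda_{(n+1)}$ agree on every $\lambda$-separated tree that avoids $\theta$. And if they agree on all $\lambda$-separated trees, then $\Psi=\Lambda$.

The difficulty is that a tree on $H$ may now use an extender $F$ that overlaps $\alpha$, and afterwards an extender whose critical point is the image of $\theta$. The strategy $\Psi$ consults an iterate of $M$ by $\pi(F)$, while $\Lambda$ consults an iterate of $N$ by $F$. So there is no common iterate to play the role of $M_1$ in §4.3.

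We expect that $\Psi=\Lambda$ in this case too, and that a proof will need a phalanx comparison of the kind used in [5] or [3]. We leave this open. We also leave open whether the conclusion of Theorem 1.2 holds for $Q=H\|(\alpha^+)^H$ itself.
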